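\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\tM}{\widetilde M}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Leafwise positivity and the exact convexity of ball bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, Secondary 32F10, 32V15}
\keywords{Ball bundle, CR normal bundle, $q$-convexity, harmonic section}

\begin{document}

\begin{abstract}
We characterize the holomorphic ball bundles over compact complex manifolds whose boundary has leafwise positive CR normal line bundle. Neither a K\"ahler metric nor a harmonic section is assumed. Over a compact K\"ahler manifold of any dimension, and for any monodromy, we find all $q$ for which this line bundle is leafwise $q$-positive, and all $q$ for which the ball bundle or its complement in the associated projective space bundle is $q$-convex. The answers are expressed by one integer, which we compute.
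\end{abstract}
\maketitle

\section{Introduction}

The global convexity of a ball bundle over a compact complex manifold depends delicately on its monodromy. Diederich and Ohsawa \cite{DO} used harmonic sections to construct plurisubharmonic exhaustion functions on disk bundles over compact K\"ahler manifolds, and Barrett \cite{Ba} studied which of them are Stein when the base is a curve. Seo \cite{Se} extended the construction to bundles of bounded symmetric domains with reductive monodromy.

Recently Adachi, Lee and Seo \cite{ALS}, following an idea of Brunella \cite{Bru}, approached the question through the CR normal line bundle of the boundary. For a $\B^n$-bundle over a compact Riemann surface, they proved that this line bundle is leafwise positive if there is a harmonic section of real rank two at some point. They deduced that the ball bundle is then $1$-convex and that its complement is $n$-convex. Over higher-dimensional bases they obtained semi-positivity. Takakura \cite{Ta} then characterized the Stein ball bundles over curves, and the Stein ball bundles with reductive monodromy over compact K\"ahler manifolds.

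The purpose of this paper is to replace the sufficient condition of \cite{ALS} by a necessary and sufficient one, valid over every compact complex manifold, and to find the exact degree of positivity and convexity when that condition fails.

We first fix the setting. Let $M$ be a connected compact complex manifold of dimension $k\ge1$, with universal cover $\tM$ and fundamental group $\Gamma$. Every holomorphic $\B^n$-bundle over $M$ has the form $E=\tM\times_\rho\B^n$ for a representation $\rho\colon\Gamma\to\operatorname{Aut}(\B^n)$. Let $\pi\colon\widehat E\to M$ be the associated $\mathbb{CP}^n$-bundle and put $E'=\widehat E\setminus\overline E$. The slices $\tM\times\{\xi\}$, $\xi\in\partial\B^n$, define a foliation $\mathcal F$ of $\partial E$, along which the CR normal line bundle $\N=(T^{1,0}_{\widehat E}|_{\partial E})/T^{1,0}_{\partial E}$ is holomorphic. We identify sections of $E$ with $\rho$-equivariant maps $s\colon\tM\to\B^n$. We call $\rho$ \emph{elementary} if it fixes a point of $\overline{\B^n}$ or preserves a pair of points of $\partial\B^n$.

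\begin{theorem}\label{thm:main}
Let $M$ be any compact complex manifold. Then $\N$ has a smooth hermitian metric of positive curvature along $\mathcal F$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $k=1$ and $\rho$ is non-elementary;
\item[(b)] $E$ has a holomorphic or anti-holomorphic section $s\colon\tM\to\B^n$ with discrete fibers.
\end{enumerate}
In either case $K_M$ is ample and $k\le n$.
\end{theorem}

For $k=1$, condition (a) is equivalent to the hypothesis of \cite[Theorem 1.1]{ALS}, which is therefore necessary. The inequality $k\le n$ is due to Brinkschulte \cite{Bri} for $n=1$ and was conjectured in \cite[Remark 3.3]{ALS} for $n\ge2$.

To go further, call a hermitian form \emph{$q$-positive} if it has at most $q$ non-positive eigenvalues. We say that $\N$ is \emph{leafwise $q$-positive} if it has a smooth metric whose curvature along $\mathcal F$ is everywhere $q$-positive. For $q\ge1$, a manifold is \emph{$q$-convex} (resp.\ \emph{$q$-complete}) if it has a smooth exhaustion function whose Levi form is $(q-1)$-positive outside a compact set (resp.\ everywhere).

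The \emph{defect} $\kappa=\kappa(\rho)$ is the largest integer for which there exist
\begin{itemize}
\item an irreducible analytic set $Z\subset M$ and an analytic set $S\subsetneq Z$ containing its singular points,
\item a regular holomorphic foliation of $Z\setminus S$ with leaves of dimension $\kappa$,
\item a smooth section of $E$ which is locally constant along these leaves.
\end{itemize}
The leaves need not be closed.

\begin{theorem}\label{thm:index}
Let $M$ be a compact K\"ahler manifold and let $\rho$ be arbitrary.
\begin{enumerate}
\item If $\rho$ is non-elementary, $\N$ is leafwise $q$-positive if and only if $q\ge\kappa$. If $\rho$ is elementary, $\N$ is leafwise $q$-positive if and only if $q\ge k$.
\item $E$ is $q$-convex if and only if $q\ge\kappa+1$. If $E$ has no holomorphic section, it is even $(\kappa+1)$-complete.
\item $E'$ is $q$-convex if and only if $q\ge\kappa+n$.
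\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:defect}
Let $M$ be a compact K\"ahler manifold.
\begin{enumerate}
\item[(I)] If $E$ has a holomorphic or anti-holomorphic section $s$, then $\kappa$ is the largest dimension of a fiber of $s\colon\tM\to\B^n$.
\item[(II)] If $\rho$ preserves a horosphere, then $\kappa$ is the largest dimension of a fiber of the holomorphic map $F\colon\tM\to\C^{2n-1}$ defined in \eqref{eq:F}.
\item[(III)] In all other cases $\kappa=k-1$.
\end{enumerate}
In particular $\kappa\ge k-n$.
\end{theorem}

Thus, over a K\"ahler base, $E$ is $1$-convex exactly when $E'$ is $n$-convex. For non-elementary $\rho$, both are equivalent to the leafwise positivity of $\N$. Also, $E$ is Stein exactly when $\kappa=0$ and there is no holomorphic section. For $k>n$ we find that $E$ is not $(k-n)$-convex and $E'$ is not $(k-1)$-convex, which contains \cite[Conjecture 1.3]{ALS}.

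The closest earlier results on $E$ are those of Takakura, and they concern the case $q=1$ of Theorem \ref{thm:index}(2). Besides the Stein criteria mentioned above \cite[Theorems 1.3 and 1.4]{Ta}, he proved that $1$-convexity forces $k\le n$ over any compact base \cite[Theorem 1.5]{Ta}. For reductive $\rho$ over a K\"ahler base with $k\ge2$, he showed that it forces a holomorphic or anti-holomorphic section \cite[Theorem 1.6]{Ta}. Theorem \ref{thm:index} covers every $q$, the complement $E'$, and non-reductive monodromy in all dimensions.

The K\"ahler hypothesis cannot be removed from Theorem \ref{thm:index}(1) or Theorem \ref{thm:defect}; see Example \ref{ex:sl2}. We do not determine the exact convexity of $E$ and $E'$ over non-K\"ahler bases.

\section{Preliminaries}

We write $\langle z,w\rangle=\sum z_j\overline w_j$, and $L\varphi(X)=\sum\varphi_{j\bar l}X_j\overline X_l$ for the Levi form of $\varphi$.

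\subsection{Automorphisms of the unit ball}\label{ss:aut}
For $v\in\B^n$, let $T_v$ be the standard involution exchanging $0$ and $v$. It is a projective transformation. For a smooth section $s$, the quantity $|T_{s(z)}w|\in[0,\infty]$ is a function on $\widehat E$. As in \cite{DO,Se}, we use the exhaustion function
\begin{equation}\label{eq:phi}
\varphi_s=-\log(1-|T_{s(z)}w|^2)=b_s-\log(1-|w|^2),\qquad
b_s=\log\frac{|1-\langle w,s(z)\rangle|^2}{1-|s(z)|^2}
\end{equation}
of $E$.

The ball is projectively equivalent to the Siegel domain
\[
\{(t,u)\in\C\times\C^{n-1}\mid\delta:=\im t-|u|^2>0\}.
\]
The automorphisms fixing the boundary point $\infty$ are the maps
\begin{equation}\label{eq:P}
(t,u)\mapsto(a^2t+2ia\langle Uu,c\rangle+i|c|^2+r,\ aUu+c),
\end{equation}
where $a>0$, $U\in U(n-1)$, $c\in\C^{n-1}$ and $r\in\R$. Such a map multiplies $\delta$ by $a^2$, so it preserves the horospheres $\{\delta=\mathrm{const}\}$ exactly when $a=1$. It also acts on the coordinates $(\re t,u)$.

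Suppose that $\rho$ fixes $\infty$. Since $\R\times\C^{n-1}$ is contractible, there are smooth maps $(x_0,u_0)\colon\tM\to\R\times\C^{n-1}$ equivariant for this action. Any smooth equivariant $u_0$ can be completed to such a pair. The real form
\begin{equation}\label{eq:sigma}
\sigma=dx_0+2\im\langle du_0,u_0\rangle
\end{equation}
satisfies $\gamma^*\sigma=a(\gamma)^2\sigma$ for $\gamma\in\Gamma$, and $d\sigma=2i\sum_j du_{0,j}\wedge d\overline u_{0,j}$.

\subsection{Harmonic sections}\label{ss:harm}
Let $s$ be a smooth section and $X\in T^{1,0}_z\tM$. Compose $s$ with an automorphism so that $s(z)=0$, and put
\[
A=Xs,\qquad B=\overline Xs,\qquad \tau=\sum s_{j\bar l}X_j\overline X_l .
\]
The norms of these vectors in $\C^n$ do not depend on the normalization, so they are functions on $T^{1,0}_M$. The section is pluriharmonic when $\tau\equiv0$. We use the following known facts for compact K\"ahler $M$.
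\begin{enumerate}
\item[(H1)] If $\rho$ fixes no point of $\partial\B^n$, there is a harmonic section \cite{Co}.
\item[(H2)] A harmonic section $s$ is pluriharmonic. The maps $X\mapsto A$ and $X\mapsto\overline B$ are holomorphic maps from $T^{1,0}_M$ to $s^*T^{1,0}_{\B^n}$ and $s^*T^{0,1}_{\B^n}$, for the holomorphic structures induced by the Levi-Civita connection. Either $s$ is holomorphic or anti-holomorphic, or $X\mapsto(A,\overline B)$ has complex rank at most one everywhere \cite{Siu,Sa2}, \cite[Theorems 2.3 and 3.5, Corollary 3.7]{CT}.
\item[(H3)] A harmonic section of real rank at most one everywhere takes its values in a geodesic \cite[Theorem 3]{Sa1}.
\end{enumerate}

\subsection{Partial positivity and duality}
Let $\vartheta\colon T^{1,0}_M\to W$ be a holomorphic map to a hermitian holomorphic vector bundle. For an irreducible analytic set $Z\subset M$, let $\operatorname{rk}_Z\vartheta$ be the generic rank of $\vartheta$ on the tangent spaces of $Z$. Put
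\[
\kappa(\vartheta)=\max_Z(\dim Z-\operatorname{rk}_Z\vartheta).
\]
If $\vartheta$ has generic rank one, then $\kappa(\vartheta)=k-1$. The next lemma is a variant of Matsumura's theorem on semi-ample line bundles \cite[Theorem 1.4]{Ma}. It does not require $M$ to be K\"ahler.

\begin{lemma}\label{lem:strat}
There is a real $\psi\in C^\infty(M)$ such that $|\vartheta|^2+L\psi$ is everywhere $\kappa(\vartheta)$-positive. If $\ker\vartheta$ lifts to $\ker dF$ for a holomorphic map $F$ on $\tM$, then $\kappa(\vartheta)$ is the largest dimension of a fiber of $F$.
\end{lemma}

\begin{proof}
Put $q=\kappa(\vartheta)$ and $M_0=M$. Let $M_{j+1}$ consist of the singular points of $M_j$ and the regular points where $\vartheta|_{TM_j}$ has less than its generic rank on the component through that point. This set is analytic and nowhere dense in $M_j$, so $M_j$ is eventually empty. On $M_j\setminus M_{j+1}$ we have $\dim(\ker\vartheta\cap TM_j)\le q$.

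Using a partition of unity, glue the sums of squared moduli of local generators of the ideal of $M_j$ to a function $\psi_j$. At points of $M_j$ the form $L\psi_j$ is semi-positive, and at regular points its kernel is $TM_j$. Hence $|\vartheta|^2+L\psi_j$ is $q$-positive on $M_j\setminus M_{j+1}$.

We argue by descending induction on $j$. Suppose that $|\vartheta|^2+L\psi$ is $q$-positive at the points of $M_{j+1}$, hence on an open neighborhood $V$ of it. For $0<\varepsilon\le1$, at the points of $M_j$,
\[
|\vartheta|^2+L(\psi_j+\varepsilon\psi)\ge\varepsilon(|\vartheta|^2+L\psi).
\]
So the left side is $q$-positive on $M_j\cap V$. For small $\varepsilon$ it is also $q$-positive on the compact set $M_j\setminus V$. This proves the first assertion.

The generic fibers of $F$ on the lift of $Z$ have dimension $\dim Z-\operatorname{rk}_Z\vartheta$. Conversely, every component of a fiber has a smooth open piece lying over some $M_j\setminus M_{j+1}$. This piece is tangent to $\ker\vartheta\cap TM_j$, so its dimension is at most $q$.
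\end{proof}

Call a smooth exhaustion function $\Phi$ of a ball bundle \emph{$q$-admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] On each non-empty complex hyperplane section of each fiber, $\Phi$ has exactly one critical point, and this is a non-degenerate minimum.
\item[(A2)] At each point outside some compact set, $d\Phi$ is non-zero on the fiber, and $L\Phi$ is positive definite on a subspace of codimension at most $q$ containing the vertical tangent space.
\end{enumerate}
A bundle with such a function is $(q+1)$-convex.

Let $E^c$ be the ball bundle whose monodromy is the complex conjugate of $\rho$. Conjugating sections shows that $E^c$ has the same defect as $E$. The next proposition is modeled on Sommese's duality theorem for convex Finsler metrics; see \cite[Theorem 2.5]{De2}.

\begin{proposition}\label{prop:dual}
If $E^c$ has a $q$-admissible exhaustion function $\Phi$, then $E'$ is $(q+n)$-convex.
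\end{proposition}

\begin{proof}
In homogeneous coordinates, associate with $p$ the hyperplane $H_p=\{p_0w_0=\sum_{j\ge1}p_jw_j\}$. This identifies $E'$ holomorphically with the bundle of those hyperplanes in the fibers of $\widehat{E^c}$ which meet $E^c$. Put $\Phi'(p)=\min_{H_p\cap E^c}\Phi$. By (A1) and the implicit function theorem, $\Phi'$ is smooth. It is an exhaustion function, because the hyperplanes meeting a compact subset of $E^c$ form a compact subset of $E'$.

Fix a point where $\Phi'$ is so large that (A2) holds at the minimum point. Take coordinates $z$ on the base and affine coordinates $w=(w',w_n)$ on the fiber, such that the minimum point is the origin and the hyperplane is $\{w_n=0\}$. Nearby hyperplanes are written $w_n=p_n+p'\cdot w'$, and
\[
\Phi'(z,p)=\min_{w'}G(z,p,w'),\qquad G=\Phi(z,w',p_n+p'\cdot w').
\]
At the origin $\Phi_{w'}=0$, and therefore $\Phi_{w_n}\ne0$.

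In the subspace given by (A2), let $\mathcal T$ be the $L\Phi$-orthogonal complement of the $w'$-directions. Then $\dim\mathcal T\ge k-q+1$. Write $y\in\mathcal T$ as $(z(y),w'(y),w_n(y))$. By orthogonality, the differential $\ell$ of $\Phi_{w'}$ at the origin is complex linear on $\mathcal T$. Put
\[
p'(y)=-\ell(y)/\Phi_{w_n}(0),\qquad p_n(y)=w_n(y).
\]
Then $G_{w'}=\Phi_{w'}+\Phi_{w_n}p'$ is $O(|y|^2)$ at $(z(y),p(y),w'(y))$. Since the minimum is non-degenerate, $w'(y)$ is within $O(|y|^2)$ of the true minimum point. Hence
\[
\Phi'(z(y),p(y))=\Phi\bigl(z(y),w'(y),w_n(y)+p'(y)\cdot w'(y)\bigr)+O(|y|^4).
\]
The arguments on both sides are holomorphic in $y$. The Levi form of the right side at $y=0$ is $L\Phi|_{\mathcal T}>0$. So $L\Phi'$ has at least $k-q+1$ positive eigenvalues, hence at most $n+q-1$ non-positive ones.
\end{proof}

\section{Curvature of the CR normal line bundle}

In this section $M$ is any compact complex manifold.

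For $g\in\operatorname{Aut}(\B^n)$ write $1-|gw|^2=j_g(w)(1-|w|^2)$, where $j_g$ is smooth and positive on $\overline{\B^n}$. The field $\nu=\sum w_j\,\partial/\partial w_j$ gives a leafwise holomorphic frame of $\N$ over $\tM\times\partial\B^n$, and $g_*[\nu_\xi]=j_g(\xi)[\nu_{g\xi}]$. Writing $|\nu|=e^{-b}$, we identify the smooth metrics on $\N$ with the smooth functions $b$ on $\tM\times\partial\B^n$ such that
\begin{equation}\label{eq:weight}
b(\gamma z,\rho(\gamma)\xi)=b(z,\xi)+\log j_{\rho(\gamma)}(\xi),\qquad\gamma\in\Gamma.
\end{equation}
We call these functions \emph{weights}. The leafwise curvature is $2L_zb$, where $L_z$ is the Levi form in the variable $z$. By \eqref{eq:phi}, each $b_s$ is a weight. It gives the metric used in \cite{ALS}, and the last assertion of the next lemma is essentially \cite[Proposition 3.2]{ALS}.

\begin{lemma}\label{lem:levi}
Let $s(z)=0$ and $|w|\le1$, and let $(X,Y)$ be a $(1,0)$-vector at $(z,w)$. Put $\alpha=\langle A,w\rangle$ and $\beta=\langle w,B\rangle$. Then
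\begin{align*}
\partial b_s(X,Y)&=-\alpha-\beta,\\
Lb_s(X,Y)&=|A|^2+|B|^2-2\re\bigl(\langle Y,A\rangle+\langle w,\tau\rangle+\overline\alpha\beta\bigr).
\end{align*}
If $s$ is pluriharmonic, then $L_zb_s\ge0$ on $\partial E$, and $L_zb_s$ can vanish identically at a point $(z,w)$ only if $ds_z$ has real rank at most one.
\end{lemma}

\begin{proof}
Restrict to the line $(z+\zeta X,w+\zeta Y)$. Modulo terms in $\zeta^2$, $\overline\zeta^2$ and terms of higher order, $s=A\zeta+B\overline\zeta+\tau|\zeta|^2$, and
\[
x:=\langle w+\zeta Y,s\rangle=\beta\zeta+\overline\alpha\overline\zeta+(\langle w,\tau\rangle+\langle Y,A\rangle)|\zeta|^2 .
\]
The formulas follow from $b_s=|s|^2-2\re(x+x^2/2)+O(|\zeta|^3)$.

If $\tau=0$, $Y=0$ and $|w|=1$, then
\[
L_zb_s(X)=(|A|^2-|\alpha|^2)+(|B|^2-|\beta|^2)+|\alpha-\beta|^2\ge0.
\]
Equality forces $A=\alpha w$ and $B=\overline\alpha w$, so that $ds(X+\overline X)\in\R w$.
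\end{proof}

\begin{proposition}\label{prop:ample}
If $\N$ is leafwise positive, then $K_M$ is ample.
\end{proposition}

\begin{proof}
Let $b$ be a weight with $L_zb>0$. By \eqref{eq:weight}, both $\partial_zb$ and $L_zb$ descend to the compact manifold $\partial E$. Fix a hermitian metric on $M$ and a point $\xi\in\partial\B^n$, and put $v=b(\cdot,\xi)$. There is $C>0$ such that, on all of $\tM$,
\[
Lv(X)\ge C^{-1}|X|^2,\qquad|\partial v(X)|\le C|X|.
\]
So $i\partial\db v$ is a complete K\"ahler metric on $\tM$. For small $\varepsilon>0$,
\[
L(-e^{-\varepsilon v})=\varepsilon e^{-\varepsilon v}(Lv-\varepsilon|\partial v|^2)>0.
\]
Hence $\exp(-e^{-\varepsilon v})$ is a bounded strictly plurisubharmonic function.

On a complete K\"ahler manifold carrying such a function, the $L^2$ holomorphic forms of top degree generate $1$-jets at every point \cite[Section 2]{BD}. The Bergman kernel of $\tM$ therefore defines a smooth metric of positive curvature on $K_{\tM}$. This metric is $\Gamma$-invariant, so $K_M$ is ample by Kodaira's theorem.
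\end{proof}

\begin{proposition}\label{prop:lower}
The bundle $\N$ is not leafwise $q$-positive for $q<\kappa$. The manifold $E$ is not $q$-convex for $q<\kappa+1$, and $E'$ is not $q$-convex for $q<\kappa+n$.
\end{proposition}

\begin{proof}
Let $Z$, $S$ and $s$ be as in the definition of $\kappa$. By \cite[Lemma 5]{De1}, there is an upper semicontinuous function $\lambda$ on $M$ which equals $-\infty$ on $S$, is smooth off $S$, and satisfies $L\lambda(X)\ge-C|X|^2$ there.

Let $\Phi$ be a smooth exhaustion function of $E$ or of $E'$. Put, respectively,
\[
K=\pi^{-1}(Z)\cap\{|T_sw|=R\}\quad(R<1),\qquad
K=\pi^{-1}(Z)\cap\{|T_sw|\ge R\}\quad(R>1).
\]
The set $K$ is compact. For $R$ close to $1$, all maximum points of $\Phi|_K$ lie outside any prescribed compact subset of $E$ or $E'$.

Through each point of $K$ over $Z\setminus S$ passes a germ of complex submanifold contained in $K$, of dimension $m=\kappa$ or $m=\kappa+n-1$, respectively. In the first case it is a piece of leaf times a point. In the second it is a piece of leaf times a hyperplane, since $\{|w|\ge R\}\subset\mathbb{CP}^n$ is a union of hyperplanes.

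Let $p_\varepsilon$ be a maximum point of $\Phi+\varepsilon\lambda\circ\pi$ on $K$. It does not lie over $S$, so $L\Phi\le O(\varepsilon)$ on the unit vectors of an $m$-dimensional subspace at $p_\varepsilon$. The points over $Z\setminus S$ are dense in $K$. Hence, along a sequence $\varepsilon\to0$, the points $p_\varepsilon$ converge to a maximum point of $\Phi|_K$ and the subspaces converge as well. At the limit point, $L\Phi$ has at least $m$ non-positive eigenvalues. This proves the assertions on $E$ and $E'$.

For a weight $b$, apply the same argument to the function $b-b_s$ on $K=\partial E\cap\pi^{-1}(Z)$. The $\kappa$-dimensional germs lie in leaves of $\mathcal F$, and $b_s$ is constant on them. So $L_zb$ has at least $\kappa$ non-positive eigenvalues at some point.
\end{proof}

\section{Construction of exhaustion functions}

In this section $M$ has a K\"ahler form $\omega$.

\subsection{Almost pluriharmonic sections}

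\begin{proposition}\label{prop:almost}
Let $\vartheta$ be as in Lemma \ref{lem:strat}. Suppose that $E$ has smooth sections $s_j$ for which, uniformly on unit vectors, $|\tau|\to0$ and either $|B|^2\to|\vartheta|^2$ or $|A|^2\to|\vartheta|^2$. Then $E$ has a $\kappa(\vartheta)$-admissible exhaustion function. In the first case $E$ is also $(\kappa(\vartheta)+1)$-complete.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:levi} and put $y=\langle Y,w\rangle/(1-|w|^2)$. Then
\[
L\varphi_s=\frac{|Y|^2}{1-|w|^2}+|y|^2+Lb_s,\qquad\partial\varphi_s=y-\alpha-\beta .
\]
We have the elementary inequalities
\begin{gather*}
\frac{|Y|^2}{1-|w|^2}-2\re\langle Y,A\rangle\ge-(1-|w|^2)|A|^2,\\
|y|^2+\tfrac12|y-\alpha-\beta|^2\ge\tfrac13|\alpha+\beta|^2\ge2\re(\overline\alpha\beta)-\tfrac13(|\alpha|^2+|\beta|^2).
\end{gather*}
Since $|\alpha|\le|w||A|$ and $|\beta|\le|B|$, they give, for every $Y$,
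\begin{equation}\label{eq:key}
L\varphi_s+\tfrac12|\partial\varphi_s|^2\ge\tfrac23\bigl(|w|^2|A|^2+|B|^2\bigr)-2|\tau|.
\end{equation}

Take $\psi$ from Lemma \ref{lem:strat}. Fix $0<\varepsilon\le\frac12$ so small that $|\vartheta|^2+L\psi-\varepsilon|\partial\psi|^2$ is still $\kappa(\vartheta)$-positive. Then so is
\[
\Theta=\tfrac12|\vartheta|^2+\varepsilon L\psi-\varepsilon^2|\partial\psi|^2 .
\]
By compactness there is $c>0$ such that, at each point of $M$, we have $\Theta(X)\ge c|X|^2$ on a subspace $V$ of codimension $\kappa(\vartheta)$.

Put $\Phi=\exp(\varphi_{s_j}+\varepsilon\psi)$. By \eqref{eq:key} and $|p+p'|^2\ge\frac12|p|^2-|p'|^2$, for large $j$ we have
\[
L\Phi(X,Y)\ge\Phi\cdot\bigl(\Theta(X)-\tfrac c2|X|^2\bigr).
\]
This holds everywhere in the first case, and on $\{|T_{s_j}w|^2\ge\frac34\}$ in the second. On each fiber, $\Phi$ is a positive multiple of $(1-|T_{s_j}w|^2)^{-1}$. This gives (A1). It also shows that $\Phi$ is strictly plurisubharmonic on the fiber, with no critical point there off the section. Hence $L\Phi>0$ on $(d\pi)^{-1}(V)$ wherever the estimate holds, and the proposition follows.
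\end{proof}

\subsection{Monodromy with non-trivial dilation}

\begin{proposition}\label{prop:dil}
Suppose that $\rho$ has the form \eqref{eq:P} with $a\not\equiv1$. Then $\kappa\ge k-1$, and $E$ is $k$-complete and has a $(k-1)$-admissible exhaustion function.
\end{proposition}

\begin{proof}
By Hodge theory there is a real pluriharmonic function $h$ on $\tM$ with $h\circ\gamma=h+\log a(\gamma)$. Then $\theta=\partial h$ is a non-zero holomorphic $1$-form on $M$. With $(x_0,u_0)$ as in Section \ref{ss:aut}, the maps
\[
s_j=(x_0+i|u_0|^2+ij\,e^{2h},\ u_0),\qquad j=1,2,\dots,
\]
are sections of $E$. Compose $s_j$ with the automorphism $(t,u)\mapsto(t/j,u/\sqrt j)$. The resulting maps converge in $C^\infty_{\rm loc}$ to $(ie^{2h},0)$, for which $\tau=0$ and $|B|=|\theta|$. So Proposition \ref{prop:almost} applies with $\vartheta=\theta$, and $\kappa(\theta)=k-1$.

It remains to choose $(x_0,u_0)$ constant along the foliation $\ker\theta$ of $\{\theta\ne0\}$. We use the following claim.

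\emph{Let $(W,D)$ be a flat complex vector bundle whose monodromy is $a^m$ times a unitary representation, $m\ne0$. Let $\mu$ be a $W$-valued $1$-form such that $D\mu$ is a multiple of $\theta\wedge\overline\theta$ wherever $\theta\neq0$. Then $\mu-Dv$ vanishes along the foliation for some smooth section $v$ of $W$.}

Division by $e^{mh}$ identifies $W$ with a unitary flat bundle, and $D$ with $D'+D''$, where
\[
D'=\partial+m\overline\theta,\qquad D''=\db+m\theta .
\]
Thus $W$ is a harmonic bundle. By \cite[Section 2]{Si}, its $D$-harmonic forms are $D'$- and $D''$-closed, and every $D$-exact form which is $D'$- and $D''$-closed is $D'D''$-exact.

The form $D\mu$ is $D$-closed, of type $(1,1)$, and annihilated by $\theta\wedge$ and $\overline\theta\wedge$. So it is $D'$- and $D''$-closed, and $D\mu=D'D''v_1$ for a section $v_1$. The $(0,2)$-part of this equation reads $\overline\theta\wedge\db v_1=0$. Hence $D''v_1$ vanishes along the foliation. The form $\mu-D''v_1$ is $D$-closed, so it equals $\mu_0+Dv$ with $\mu_0$ harmonic. The $(2,0)$-part of $D''\mu_0=0$ and the $(0,2)$-part of $D'\mu_0=0$ give
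\[
\theta\wedge\mu_0^{1,0}=0,\qquad\overline\theta\wedge\mu_0^{0,1}=0 .
\]
So $\mu_0$ also vanishes along the foliation, and the claim follows.

Apply the claim to $\mu=du_0$ with $m=1$, and replace $u_0$ by $u_0-v$. Then $du_0$ is a combination of $\theta$ and $\overline\theta$. Choose $x_0$ for this $u_0$. By Section \ref{ss:aut}, $d\sigma$ is a multiple of $\theta\wedge\overline\theta$. Apply the claim to $\mu=\sigma$ with $m=2$, and replace $x_0$ by $x_0-\re v$. Now $du_0$, $\sigma$ and $dh$ all vanish along the foliation. So $s_1$ is constant along its leaves, and $\kappa\ge k-1$.
\end{proof}

\subsection{Monodromy preserving a horosphere}
Suppose that $\rho$ has the form \eqref{eq:P} with $a\equiv1$. Then $du_0$ takes values in a unitary flat bundle, and we choose $u_0$ so that $du_0$ is harmonic. Thus $u_0=f+\overline g$ with $f,g\colon\tM\to\C^{n-1}$ holomorphic.

The form $\sigma$ descends to $M$. The $(2,0)$-part $2i\sum df_j\wedge dg_j$ of the exact form $d\sigma$ is holomorphic, so it vanishes, $M$ being K\"ahler. By the $\partial\db$-lemma there is a real function $\phi$ on $M$ with $d\sigma=2i\partial\db\phi$. After adding a function on $M$ to $x_0$, we obtain
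\begin{equation}\label{eq:hodge}
\partial\db\phi=\sum_j(df_j\wedge d\overline f_j-dg_j\wedge d\overline g_j),\qquad
\sigma=i(\db\phi-\partial\phi)+\eta+\overline\eta,
\end{equation}
where $\eta$ is a holomorphic $1$-form on $M$. Define
\begin{equation}\label{eq:F}
F=\Bigl(f,\ g,\ \int\eta\Bigr)\colon\tM\to\C^{2n-1}.
\end{equation}
Then $\vartheta=(df,dg,\eta)$ is a holomorphic map from $T^{1,0}_M$ to a unitary flat bundle. Since $\sum df_j\wedge dg_j=0$, the image of $(df,dg)$ is isotropic in $\C^{2n-2}$. Hence $F$ has rank at most $n$.

\begin{proposition}\label{prop:horo}
In this situation $\kappa\ge\kappa(\vartheta)$, and $E$ is $(\kappa(\vartheta)+1)$-complete and has a $\kappa(\vartheta)$-admissible exhaustion function.
\end{proposition}

\begin{proof}
Put $q=\kappa(\vartheta)$. To prove $\kappa\ge q$ we may assume $q\ge1$. Choose $Z$ with $\dim Z=q+l$, where $l=\operatorname{rk}_Z\vartheta$. Off a proper analytic subset, the fibers of $F$ foliate $Z$ by leaves of dimension $q$. Let $\Omega$ be the closed semi-positive $(1,1)$-form associated with $|\vartheta|^2$. The components of $\vartheta$ span a space of dimension at most $l$ on $Z$, so \eqref{eq:hodge} gives $\partial\db\phi\wedge\Omega^l=0$ there. By Stokes' theorem,
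\[
\int_Zi\partial\phi\wedge\db\phi\wedge\Omega^l\wedge\omega^{q-1}
=-\int_Z\phi\,i\partial\db\phi\wedge\Omega^l\wedge\omega^{q-1}=0.
\]
The integrand on the left is non-negative, so $d\phi$ vanishes along the leaves. Then so do $du_0$, $\sigma$ and $dx_0$. The section $(x_0+i|u_0|^2+i,u_0)$ is therefore constant along the leaves, and $\kappa\ge q$.

We now construct the exhaustion function. By \eqref{eq:sigma} and \eqref{eq:hodge},
\[
\partial\db x_0=i\partial\db\phi+i\sum_j(dg_j\wedge d\overline g_j-df_j\wedge d\overline f_j)=0 .
\]
By \eqref{eq:P}, the functions $\delta$ and
\[
x=\re t-x_0+2\im\langle u,u_0\rangle,\qquad\Psi=12|u-u_0|^2+6\phi
\]
descend to $E$. On a tangent vector $(X,\dot t,\dot u)$, writing $df$ and $dg$ for their values on $X$, we have
\[
L\delta=-|\dot u|^2,\qquad Lx=2\im\langle\dot u,df\rangle,\qquad
L\Psi=12|\dot u-df|^2+6|df|^2+6|dg|^2 .
\]
Put $Q=|\dot u|^2+|df|^2+|dg|^2$. Then $L\Psi\ge2Q$. So each of $\Psi+x$, $\Psi-x$ and $\Psi+\delta$ has Levi form at least $Q$. The function
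\[
\Phi_0=e^{\Psi+x}+e^{\Psi-x}+e^{\Psi+\delta}+\delta^{-1}
\]
is an exhaustion function, since $|u-u_0|$, $x$, $\delta$ and $\delta^{-1}$ are bounded on its sublevel sets.

As $L\delta^{-1}\ge2\delta^{-3}|\partial\delta|^2$, the form $L\Phi_0$ dominates, locally uniformly, a positive multiple of
\[
Q+|\partial\Psi|^2+|\partial x|^2+|\partial\delta|^2 .
\]
Modulo terms which are locally uniformly $O(\sqrt Q)$, we have
\[
\partial\Psi\equiv6\,\partial\phi,\qquad\partial\delta\equiv\dot t/2i,\qquad
\partial x\equiv\dot t/2+i\partial\phi-\eta .
\]
Hence $L\Phi_0$ also dominates a positive multiple of $|\eta|^2$, locally uniformly. For a convex function $\chi$ with $\chi'>0$ growing fast enough, we therefore get $L\chi(\Phi_0)\ge|\vartheta(X)|^2$. Take $\psi$ from Lemma \ref{lem:strat} and put $\Phi=\chi(\Phi_0)+\psi$. Then
\begin{equation}\label{eq:horo}
L\Phi\ge|\vartheta(X)|^2+L\psi(X).
\end{equation}

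On each fiber, $x$, $y=\delta+|u-u_0|^2$ and $u$ are real affine coordinates. Up to constants, the three exponents in $\Phi_0$ are $12|u-u_0|^2\pm x$ and $11|u-u_0|^2+y$. Also $\delta^{-1}$ is convex, since $\delta$ is concave. So $\Phi$ has positive definite real Hessian on each fiber, in the affine structure of the Siegel domain. This gives (A1). The only critical point on a fiber is the minimum point, and these points lie in one sublevel set. Finally, strict convexity and \eqref{eq:horo} show that $L\Phi$ is positive definite, at every point, on a subspace of codimension $q$ containing the vertical space.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:defect} and Theorem \ref{thm:index}(2), (3)]
Let $\kappa_0$ be the value asserted in Theorem \ref{thm:defect}. In each case we show that $\kappa\ge\kappa_0$ and that $E$ has a $\kappa_0$-admissible exhaustion function.

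In case (I), take $\vartheta=ds$ or $\vartheta=d\overline s$, according as $s$ is holomorphic or anti-holomorphic. By Lemma \ref{lem:strat}, $\kappa(\vartheta)=\kappa_0$. On a set $Z$ realizing $\kappa(\vartheta)$, the fibers of $s$ define a foliation off a proper analytic subset, so $\kappa\ge\kappa_0$. Proposition \ref{prop:almost}, with $s_j=s$, gives the exhaustion function.

Case (II) follows from Proposition \ref{prop:horo} and Lemma \ref{lem:strat}.

In case (III), if $\rho$ fixes a boundary point, use Proposition \ref{prop:dil}. Otherwise (H1) gives a harmonic section $s$, which is neither holomorphic nor anti-holomorphic. By (H2), the holomorphic map $X\mapsto(A,\overline B)$ has generic rank one. Its kernel consists of the $(1,0)$-vectors annihilating $s$ and $\overline s$, so it is involutive. It defines a foliation of codimension one off a proper analytic subset, along which $s$ is constant. Hence $\kappa\ge k-1$. The map $\vartheta\colon X\mapsto\overline B$ also has generic rank one, and Proposition \ref{prop:almost} applies with $s_j=s$.

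Thus $E$ is $(\kappa_0+1)$-convex, and Proposition \ref{prop:lower} gives $\kappa=\kappa_0$. Since the maps $s$ in (I) and $F$ in (II) have rank at most $n$, we also have $\kappa\ge k-n$. This proves Theorem \ref{thm:defect} and the first assertion of Theorem \ref{thm:index}(2). The propositions just used give $(\kappa+1)$-completeness in all cases except that of a holomorphic section.

The bundle $E^c$ has defect $\kappa$, so by what we have proved it has a $\kappa$-admissible exhaustion function. Propositions \ref{prop:dual} and \ref{prop:lower} now give Theorem \ref{thm:index}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}(1)]
Let $\rho$ be elementary. Every metric is leafwise $k$-positive, so we must show that $L_zb\le0$ at some point, for every weight $b$. If $\rho$ fixes a point of $\B^n$, then $\kappa=k$ and Proposition \ref{prop:lower} applies. Otherwise a subgroup $\Gamma_1$ of index at most two fixes some $\xi\in\partial\B^n$. Then $\gamma\mapsto\log j_{\rho(\gamma)}(\xi)$ is a homomorphism on $\Gamma_1$. Since $\tM/\Gamma_1$ is compact K\"ahler, there is a pluriharmonic function $h$ on $\tM$ with these periods. By \eqref{eq:weight}, $b(\cdot,\xi)-h$ descends to $\tM/\Gamma_1$. At its maximum point, $L_zb\le0$.

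Let $\rho$ be non-elementary. By Proposition \ref{prop:lower}, it suffices to find a weight $b$ such that $L_zb$ is $\kappa$-positive. If $E$ has a holomorphic or anti-holomorphic section $s$, put $\vartheta=ds$ or $d\overline s$. Lemma \ref{lem:levi} gives
\begin{equation}\label{eq:holcurv}
L_z(b_s+\psi)=|\vartheta|^2+L\psi ,
\end{equation}
and we take $\psi$ from Lemma \ref{lem:strat}.

Otherwise $\kappa=k-1$, and we need one positive eigenvalue. Let $s$ be a harmonic section. As $\rho$ preserves neither a point nor a geodesic, (H3) shows that $ds$ has real rank at least two at some point. By Lemma \ref{lem:levi}, the trace $\operatorname{tr}_\omega L_zb_s$ is non-negative on $\partial E$ and positive on the whole fiber over that point. So there is a smooth function $f\ge0$ on $M$, with mean value $c>0$, such that $f\circ\pi\le\operatorname{tr}_\omega L_zb_s$. Solve $\operatorname{tr}_\omega L\psi=c-f$. Then $\operatorname{tr}_\omega L_z(b_s+\psi)\ge c>0$ everywhere.
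\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (b) holds, then \eqref{eq:holcurv} and Lemma \ref{lem:strat} give a leafwise positive metric; neither uses a K\"ahler metric. If (a) holds, then $M$ is K\"ahler, and $E$ falls under case (I) with a non-constant section or under case (III). So $\kappa=0$, and Theorem \ref{thm:index}(1) applies.

Conversely, let $\N$ be leafwise positive. By Proposition \ref{prop:ample}, $K_M$ is ample, and in particular $M$ is K\"ahler. Theorem \ref{thm:index}(1) shows that $\rho$ is non-elementary and $\kappa=0$. Case (II) of Theorem \ref{thm:defect} is thus excluded. Case (I) gives (b), and case (III) gives (a). The inequality $k\le n$ is clear in both cases.
\end{proof}

We close with two examples.

\begin{example}
Let $M=\C^k/\Lambda$ be a torus and let $\ell=(\ell',\ell_n)\colon\C^k\to\C^{n-1}\times\C$ be linear. Let $\lambda\in\Lambda$ act by \eqref{eq:P} with $a=1$, $U=\mathrm{Id}$, $c=\re\ell'(\lambda)$ and $r=\re\ell_n(\lambda)$. Then $F=\frac12(\ell',\ell',\ell_n)$, so $\kappa=\dim\ker\ell$. Hence every value with $\max(0,k-n)\le\kappa\le k$ occurs. If $\ell$ is injective, then $E$ is Stein and $E'$ is $n$-convex. Yet $E$ has no holomorphic or anti-holomorphic section, and $\N$ is not even leafwise $(k-1)$-positive.
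\end{example}

\begin{example}\label{ex:sl2}
Let $\Gamma\subset SL(2,\C)$ be a torsion-free cocompact lattice and put $M=\Gamma\backslash SL(2,\C)$. Let $\rho\colon\Gamma\to SO(3,1)^o\subset\operatorname{Aut}(\B^3)$ be the natural representation. It is discrete, faithful and non-elementary. The function
\[
\log\Bigl|1-\sum w_j^2\Bigr|-\log(1-|w|^2)
\]
is strictly plurisubharmonic and $SO(3,1)^o$-invariant. It exhausts $\Gamma\backslash\B^3$, because every $SO(3,1)^o$-orbit contains a point $(iy,0,0)$ with $0\le y<1$. So $\Gamma\backslash\B^3$ is Stein; compare \cite{BS}.

The manifold $E=\Gamma\backslash(SL(2,\C)\times\B^3)$ is a closed submanifold of a flat vector bundle of rank four over $\Gamma\backslash\B^3$. Hence $E$ is Stein, and $\kappa=0$ by Proposition \ref{prop:lower}. But $K_M$ is trivial, so $\N$ is not leafwise positive by Proposition \ref{prop:ample}. By Theorem \ref{thm:main}, there is no holomorphic or anti-holomorphic section with discrete fibers. Thus Theorem \ref{thm:index}(1) and Theorem \ref{thm:defect} both fail over this non-K\"ahler base.
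\end{example}

\end{document}
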